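# Fast and slow oxygen ordering in YBa₂Cu₃O₆₊ₓ: relaxation time as a function of chain length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature kinetics of Cu–O chain fragments are derived for the two-dimensional ASYNNNI model with nearest-neighbor oxygen hops, for every $0<x<1/2$. Let $\xi=\exp(|V_2|/2k_BT)$, the scale of the fragment length. Fragments of at most $m\ll\xi$ oxygens relax in a time $m^2\xi^3$. The total number of fragments, which controls the hole count, needs a time $\xi^5$. Both relaxations begin as the square root of time. These laws are proved for a chain segment in an equilibrated crystal, by upper and lower bounds that agree up to factors $\xi^{o(1)}$.

Oxygen-deficient YBa₂Cu₃O₆₊ₓ ages at room temperature (RT) after a quench. Oxygen rearranges in the chain layer, holes pass to the CuO₂-planes, and $T_c$ rises along a curve commonly fitted by $\exp[-(t/\tau)^{1/2}]$ [1]. Maksimov *et al.* [2] found two time scales at $x=0.4$: 36–59 min for the Raman features and the charge-transfer band, and 220–340 min for quantities that follow the carrier density. Their Monte Carlo runs on the asymmetric next-nearest-neighbor Ising (ASYNNNI) model [3] suggested that the fast scale belongs to local order and the slow one to long chains and twins. Other simulations and diffraction studies have given empirical laws of domain growth [4]. Analytical treatments concern simpler systems. Chains fed by a well-mixed reservoir relax in a time proportional to their squared length [5], and a domain-wall argument gives the dynamic exponent 5 for one-dimensional spin exchange [6]. To our knowledge, no relation between length and relaxation time has been derived for the ASYNNNI model itself.

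We prove such a relation at low temperature. The mechanism is as follows. A chain end releases an oxygen at rate $\xi^{-2}$. The oxygen wanders in a narrow channel between long chains and reaches another end with probability of order $1/\xi$. Fragment lengths therefore diffuse with coefficient $\xi^{-3}$, where a well-mixed reservoir would give $\xi^{-2}$. This is the counting of Ref. [6]. What must be shown is that the two-dimensional lattice builds these channels by itself, and that none of its other moves is faster.

The Cu ions form a periodic $N\times N$ square lattice, and each bond is empty or holds an oxygen. Two oxygens have energy $V_1$ if their bonds meet at a right angle, $V_2$ if they meet in a straight line, and $V_3$ if they are opposite sides of a plaquette. We assume

$$V_2<0<V_3,\qquad V_1\ge\tfrac52|V_2|,\qquad 0<x<\tfrac12 .\tag{1}$$

This includes the values of Ref. [2]: $V_2=-0.348V_1$, $V_3=0.159V_1$, $x=0.4$. An oxygen hops by pivoting about one of its two Cu onto an empty perpendicular bond. Each hop is attempted at unit rate and accepted by the Metropolis rule. Averages refer to the stationary process whose Gibbs distribution $\pi$ has mean oxygen content $x$ per Cu. The limit $N\to\infty$ is taken first, along factorials, and all bounds are uniform for large $N$.

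A *fragment* is a maximal straight run of oxygens, and its *ends* are its two terminal Cu. Closed rings have no ends and are not counted. An isolated fragment of $\ell$ oxygens takes up $2\ell$ electrons and oxidizes $\ell+1$ Cu⁺ ions, leaving $\ell-1$ holes [7]. At fixed oxygen content, this formal hole count changes only through the number of fragments.

Fix a segment of $\xi$ consecutive Cu in row 0. Let $A_m$ be the number of horizontal fragments of length at most $m$ whose left end lies in the segment, so that $A_\infty$ counts all lengths. Define

$$D_m(t)=\tfrac12\big\langle[A_m(t)-A_m(0)]^2\big\rangle,\qquad \Phi_m(t)=1-\frac{D_m(t)}{\operatorname{Var}A_m}.\tag{2}$$

Thus $\Phi_m$ is the normalized autocorrelation function.

**Theorem.** *Assume (1). Let $m=\xi^a$ with $0<a<1$, or let $m=\infty$ and $a=1$. Put $\tau_m=\xi^{3+2a}$, that is, $\tau_m=m^2\xi^3$ and $\tau_\infty=\xi^5$. For $t=\xi^s$ with $s$ fixed and $T\to0$,*

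$$1-\Phi_m(t)=(t/\tau_m)^{1/2}\,\xi^{o(1)}\qquad\text{if }3<s\le3+2a,\tag{3}$$

$$\Phi_m(t)\to0\qquad\text{if }s>3+2a\text{ and }a<1.\tag{4}$$

To prove this, put $\epsilon=1/\xi$, $w=\xi^b$ and $K=\xi^\kappa$, where $\kappa>0$ is arbitrarily small. Lengths are rounded to integers. Positive constants $c,C$ do not depend on $T$, $N$ or $\kappa$, and $T$ is taken low enough for the given $\kappa$. The two main estimates are

$$D_m(t)\le K^C\big(w\epsilon+t\epsilon^4/w\big)\qquad(0<b<a),\tag{5}$$

$$D_m(t)\ge c\,w\epsilon/K^3\qquad(t\ge w^2\xi^3,\ \ 0<b\le a,\ \ b<1).\tag{6}$$

Let $P_t$ be the evolution operator, write $\|f\|^2=\langle f^2\rangle$, and define $D_f$ as in (2) for any observable $f$. The Dirichlet form is

$$\mathcal E(f)=\sum\min\{\pi(\eta),\pi(\eta')\}\,[f(\eta)-f(\eta')]^2,$$

summed over pairs of configurations joined by a hop. By reversibility, $D_f=\int(1-e^{-\omega t})\,d\mu_f$ and $\mathcal E(f)=\int\omega\,d\mu_f$ for a positive spectral measure $\mu_f$. Hence $D_f$ increases with $t$ and is at most $\operatorname{Var}f$, and $\sqrt{D_f}$ obeys the triangle inequality. For every observable $G$ we also obtain

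$$D_f\le2\|f-G\|^2+2t\,\mathcal E(G),\qquad \|f-P_tf\|^2\le D_f,\qquad t\,\mathcal E(P_tf)\le D_f.\tag{7}$$

We begin with the equilibrium structure. A configuration with $n$ oxygens, $N_1$ pairs of type $V_1$ and $N_3$ pairs of type $V_3$ has weight

$$e^{hn}\,\epsilon^{\#\text{ends}}\,u^{N_1}v^{N_3},\qquad u=e^{-V_1/k_BT}\le\epsilon^5,\qquad v=e^{-V_3/k_BT}.\tag{8}$$

Here $h$ is a shifted chemical potential, and $v$ is a fixed positive power of $\epsilon$. The transfer matrix of one line has diagonal entries $1,e^h$ and off-diagonal entries $\epsilon e^{h/2}$. Let $\Lambda$ be its larger eigenvalue. Using only alternate rows gives a lower bound on the partition function $Z$, and dropping the repulsions gives an upper bound:

$$\Lambda^{N^2/2}\le Z\le(2\Lambda^N)^{2N}.$$

The convex function $p(h)=N^{-2}\ln Z$ therefore satisfies $p(h)\ge\max(0,h/2)$ and $p(0)\le3\epsilon$. Since $p'(h)=x$, convexity gives $\max(0,h/2)-hx\le3\epsilon$. Together with $(\Lambda-1)(\Lambda-e^h)=\epsilon^2e^h$, this yields

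$$|h|\le C\epsilon,\qquad \ln\Lambda\le C\epsilon,\qquad Z\ge e^{c_0\epsilon N^2}\quad(c_0>0).\tag{9}$$

Only attractive $V_2$ pairs couple the two sides of a line of Cu, so $\pi$ is reflection positive in these lines. The chessboard estimate [8] then applies. Tile the torus by congruent closed rectangles with corners on Cu, an even number in each direction. If $f_i\ge0$ depend on the bonds of distinct tiles, then $\langle\prod f_i\rangle\le\prod z(f_i)$. Here $z(f)$ is the average of the product of the reflected copies of $f$ in all tiles, raised to the power $1/\#\text{tiles}$. We need three consequences.

First, call a horizontal end, a vertical end, a $V_1$ pair or a $V_3$ pair at a specified place a *defect*. Give these the weights $\epsilon,\epsilon,u,v$. For any $k$ distinct defects,

$$\pi(\text{all are present})\le C_k\prod(\text{weights}).\tag{10}$$

Indeed, square tiles of side $3k+1$ can be positioned so that no defect touches a tile boundary. All reflected copies of a defect are then distinct. There are $4^{N^2}$ configurations and $Z\ge1$, so (10) follows from (8) and (9).

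Second, let $\mathcal M$ be the number of ends in the interior of a rectangle. Take this rectangle as the tile and replace $\epsilon$ by $e^\theta\epsilon$ in the upper bound on $Z$. For fixed $\theta>0$ this gives

$$\langle e^{\theta\mathcal M}\rangle\le\exp(C_\theta\,\epsilon\times\text{area}).\tag{11}$$

Third, long chains are closely spaced. Here we adapt the rectangle method of Hadas and Peled, which extends that of Heilmann and Lieb [9]. Put $L=\delta\xi$, with a small constant $\delta$ and with $L$ divisible by 4. Consider rectangles of size $2L\times2L$, $2L\times K$ or $K\times2L$. A row or column of a rectangle is *inner* if it is at distance at least 2 from the sides parallel to it. It is *full* if all its bonds in the rectangle are occupied.

Suppose no tile has a full inner line. Then all but a fraction $3/K$ of the lines of the torus carry only fragments shorter than $4L$. Dropping the repulsions, such configurations have total weight at most

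$$(2\Lambda^N)^{6N/K}\exp\!\big(8N^2L\epsilon^2e^{4L|h|}\big)\le\exp\!\big[C(K^{-1}+\delta)\epsilon N^2\big].$$

Fix $\delta$ so that this is below $\exp(c_0\epsilon N^2/2)$. By (9), a given rectangle then lacks a full inner line with probability at most $e^{-cK}$.

Write $(X,y)$ for Cu coordinates. Call a configuration *good* if:

- every such rectangle in the box $|X|,|y|\le3K\xi$ has a full inner line;
- no Cu in this box has four oxygens;
- the strip $\Sigma=[-L,L]\times[-K,K]$ contains at most $K^2$ ends.

Four oxygens at one Cu cost $u^4\le\epsilon^{20}$. The preceding estimates thus give $\pi(\text{not good})\le\epsilon^{17}$.

In a good configuration, take any $2L\times2L$ square centered on row 0 at $|X|\le2K\xi$. Suppose it has a full row at height $j$. The $2L\times K$ rectangle with bottom at $j-1$ cannot have a full inner column, which would cross that row. It therefore has another full row. Iterating upward and downward, every $K$ consecutive rows of the square include a full one. The same argument applies to columns. Squares shifted by one site cannot be striped in different directions without a crossing, so all these squares have the same direction.

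We accordingly call the configuration *horizontal* or *vertical*. Within the range of these squares, fragments near row 0 that are perpendicular to the stripes have length at most $K$. By symmetry, the horizontal case has probability at least $1/3$. Translation invariance then gives

$$\pi(\text{a given run of }2L\text{ horizontal bonds is full})\ge c/K.\tag{12}$$

We now prove (5), by constructing an observable $G$ that is close to $A_m$ and changes very slowly. By the triangle inequality, we may replace the segment by one of a bounded number of pieces, translated to an interval $I\subset[-L/4,L/4]$. Choose $\kappa$ so that $K^5\le w$.

Let $\varphi(X)$ equal 1 on $I$ and fall linearly to zero at distance $w$ from $I$. Let $g(\ell)$ equal 0 for $\ell\le w$, 1 for $2w\le\ell\le m$, and 0 for $\ell\ge m+w$, with linear interpolation. For $m=\infty$ it stays at 1. Set $G_0=\sum\varphi(X)g(\ell)$, summed over the fragments of row 0, where $X$ is the left end.

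The difference $A_m-G_0$ comes from $O(w)$ possible positions of a left end and $O(\xi w)$ possible positions of a pair of ends. Distinct fragments have distinct ends, so (10) gives $\|A_m-G_0\|^2\le Cw\epsilon$.

However, $G_0$ responds to every oxygen that leaves an end, although nearly all of them return. We correct for this. Call a configuration *regular* if it is good and horizontal and has no $V_1$ pair at any Cu of $\Sigma$. Its *walls* are the nearest rows above and below row 0 that are full across $\Sigma$. The part of $\Sigma$ strictly between the walls is the *corridor*.

An oxygen in the corridor is *mobile* if it is vertical or forms a horizontal fragment of length one. There are at most $K^3$ mobile oxygens. Ends of longer horizontal fragments in the corridor are called *fixed*.

Let $S$ be the left end, or the pair of ends, of a fragment in row 0. Let $\rho$ be the horizontal distance from $S$ to the nearest other fixed end, truncated to the interval $[1,L/4]$. With $d$ the horizontal distance of an oxygen from $S$, define

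$$M_S=\sum_{\text{mobile}}(1-d/\rho)_+,\qquad \tilde X=X-M_{\text{left}},\qquad \tilde\ell=\ell+M_{\text{pair}}.\tag{13}$$

In regular configurations put $G=\sum\varphi(\tilde X)g(\tilde\ell)$, summed over fragments of row 0 with $\ell\ge w/2$. Otherwise put $G=0$. Since $0\le M_S\le K^3$, the cutoff at $w/2$ has no effect. The correction $\tilde\ell$ is needed only near the sloping parts of $g$; elsewhere we use $g(\ell)$. All relevant sets $S$ lie in $|X|\le L/2$, and $0\le G\le K^2$.

In a regular configuration $|G-G_0|\le2$, and the difference vanishes unless there is a mobile oxygen. That requires two ends with $O(K^2\xi)$ possible positions, so it has probability at most $CK^2\epsilon$. In a good vertical configuration $G=G_0=0$.

A Cu with a $V_1$ pair has two, three or four oxygens. Its defects have weight $\epsilon^2u$, $\epsilon u^2$ or $u^4$, each at most $\epsilon^7$. Hence a $V_1$ pair occurs in $\Sigma$ with probability at most $CK\epsilon^6$. On this event, and in configurations that are not good, we use $G_0\le L$. Altogether,

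$$\|A_m-G\|^2\le K^Cw\epsilon.\tag{14}$$

It remains to bound $\mathcal E(G)$. Consider first the hops that destroy regularity. One hop cannot turn a good horizontal configuration into a good vertical one. Only $O(K^2\xi^2)$ hops can affect goodness, and only $O(K\xi)$ can create a $V_1$ pair in $\Sigma$. Their contribution is at most

$$CK^4\big(K^2\xi^2\epsilon^{17}+K^2\xi\epsilon^6\big)\le K^C\epsilon^4/w.$$

Now consider a hop between regular configurations. Let $\eta$ have the moving oxygen horizontal and $\eta'$ have it vertical. We bound the factor $\min\{\pi(\eta),\pi(\eta')\}$ by $\pi(\eta')$. If the pivot lies in $\Sigma$, it carries no other oxygen, because there are no $V_1$ pairs. Fragments there neither merge nor split.

Write $Y_S$ for $\tilde X$ or $\tilde\ell$, according to $S$. Since $\varphi$ and $g$ have slopes at most $1/w$,

$$(\Delta G)^2\le CK^2w^{-2}\sum_S(\Delta Y_S)^2 .$$

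Only two kinds of $S$ contribute. The first is a left end within $2w$ of an endpoint of $I$. The second is the pair of ends of a fragment with $\ell\le3w$ or $|\ell-m|\le2w$. Summing $\epsilon^{|S|}$ over their possible positions gives at most $Cw\epsilon$. It therefore suffices to show, for each position of $S$ in $\eta'$, that

$$\sum_{\text{hops}}\pi(\eta')\,(\Delta Y_S)^2\le K^C\epsilon^{|S|+3}.\tag{15}$$

Always $|\Delta Y_S|\le CK^3$. The hops that can change $Y_S$ fall into three classes.

(i) *The walls change.* An interior oxygen of a wall cannot pivot without making a $V_1$ pair, so the pivot is one of the $O(K)$ sites at $X=\pm L$. In $\eta'$, both Cu of the vacated bond are ends. Moreover, $\Delta Y_S=0$ unless one of the two corridors contains a mobile oxygen with $|X|\le3L/4$. Its fragment supplies two further ends, with $O(K^2\xi)$ positions. By (10), this class contributes at most $K^C\xi\epsilon^{|S|+4}$.

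(ii) *The walls are unchanged, and the oxygen leaves a horizontal fragment of length two in the corridor.* Then $\eta'$ contains a horizontal fragment of length one next to a vertical fragment. These have four ends outside $S$, with $O(K^2\xi)$ positions. The contribution is again at most $K^C\xi\epsilon^{|S|+4}$.

(iii) *All remaining hops.* Either a mobile oxygen moves, or a fixed end retreats by one site and a mobile oxygen appears at its old position. Each $d$, and also $\rho$, changes by at most one. Each existing term of $M_S$ therefore changes by at most $C/\rho$.

If the retreating end belongs to $S$, the new term of $M_S$ is at least $1-1/\rho$. It cancels the change of $X$ or $\ell$ up to $1/\rho$. If the retreating end does not belong to $S$, the new term is at most $C/\rho$. Thus $|\Delta Y_S|\le CK^3/\rho$, where $\rho$ is evaluated in $\eta'$. The change vanishes unless the hop is within horizontal distance $\rho+2$ of $S$, which leaves $O(K\rho)$ hops.

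In $\eta'$ the moving oxygen belongs to a vertical fragment, with one end at the pivot and the other at one of $O(K)$ places. If $\rho<L/4$, there is also a fixed end outside $S$ at one of $O(K)$ places determined by $\rho$. By (10), this class contributes at most

$$K^C\epsilon^{|S|+2}\Big(\sum_{\rho<L/4}\frac{\epsilon}{\rho}+\frac4L\Big).$$

This is within the bound (15), because $\ln\xi\le K$.

We conclude that $\mathcal E(G)\le K^C\epsilon^4/w$. Equations (7) and (14) now give (5).

To prove (6) and (4), we return to the whole segment and show that a short fragment can almost always be carried, one oxygen at a time, to a nearby chain. Let $\gamma$ be a fragment counted by $A_w$, running from $X$ to $X+\ell$. Call it *removable* if there is a horizontal fragment $\gamma'$ with right end at $(X',j)$, where $|j|\le1$ and $X-K\xi\le X'\le X-2w$, such that no oxygen outside $\gamma$ and $\gamma'$ touches either of the blocks

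$$[X'-1,\,X+\ell+1]\times[-1,1],\qquad [X'-1,\,X'+w+1]\times[j-1,\,j+1].$$

The fragment $\gamma'$ is then unique. Let $R$ be the number of removable fragments. We claim that

$$\langle A_w\rangle\ge c\,w\epsilon/K,\qquad \langle A_w-R\rangle\le K^Cw\epsilon\,(v+w\epsilon+1/w).\tag{16}$$

For the first inequality, fix $X$ and $\ell\le w$, and take a configuration with row 0 full on $[X-L,X+L]$. Empty between 1 and $L/2$ consecutive bonds on each side of $[X,X+\ell]$. This creates four ends and no repulsive pair, so it multiplies the weight by at least $c\epsilon^4$. The original configuration and both gap lengths can be recovered from the result. By (12), the specified fragment has probability at least $cL^2\epsilon^4/K\ge c\epsilon^2/K$. Summing over $X$ and $\ell$ proves the inequality.

For the second inequality, fragments with $\ell\le K$ contribute at most $CK\epsilon$, and configurations that are not good are negligible. In all other cases the configuration is horizontal. Fix $\gamma$ and put $U=[X-K\xi-3w,\,X+4w]\times[-2,2]$. We bound the probability that $\gamma$ is present together with each of four obstacles.

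(a) *A vertical oxygen touches $U$.* Its fragment has length at most $K$ and supplies two more ends. The probability is at most $K^C\epsilon^3$.

(b) *A horizontal $V_3$ pair lies in $U$.* Fix $k$ with $v^k\le\epsilon v$. Following the two parallel runs, we find either an end within $k$ steps or $k$ consecutive pairs. If that end belongs to $\gamma$, the pair has $O(1)$ positions; otherwise it has $O(K\xi)$. The probability is at most $CKv\epsilon^2$.

(c) *Two horizontal ends in $U$, not both belonging to $\gamma$, have abscissas within $3w$.* The probability is at most $CKw\epsilon^3$.

(d) *No oxygen touches $[X-K\xi,\,X-2w]\times[-1,1]$.* Mark $cK$ separated pieces of row 0 in this block, each of length $L$. Each piece can independently receive one fragment in $cL^2$ ways, each with weight factor at least $c\epsilon^2$. The probability of the empty block is therefore at most $(1+c)^{-cK}$.

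Suppose none of these occurs. By (a) and (b), rows $\pm1$ are empty alongside $\gamma$. By (c), the three central rows contain nothing else within distance $3w$ of $\gamma$. Moving left, by (d) we meet a right end $(X',j)$ in the required range. By (c), each other row of $U$ is entirely full or entirely empty within distance $3w$ of $X'$. The other central rows are empty there by the choice of $X'$, and rows $j\pm1$ are empty by (b). Hence $\gamma$ is removable. Summing over its $\xi w$ positions proves (16).

For sufficiently small $\kappa$, it follows that $\langle A_w-R\rangle\le\xi^{-\sigma}w\epsilon$, with $\sigma>0$ independent of $\kappa$. In particular $\langle R\rangle\ge cw\epsilon/K$. Equation (10) also gives $\|R\|^2\le\|A_w\|^2\le Cw\epsilon$.

For removable $\gamma$, let $\eta^\gamma$ be obtained by erasing $\gamma$ and extending $\gamma'$ to the right by $\ell$. Then $\pi(\eta^\gamma)=\pi(\eta)/\epsilon^2$. The position and length of $\gamma$, together with $\eta^\gamma$, determine $\eta$. Thus

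$$Q(f)\equiv\sum_{\eta,\gamma}\pi(\eta)\,[f(\eta)-f(\eta^\gamma)]=\langle(R-B)f\rangle,\qquad 0\le B\le w\epsilon,\tag{17}$$

where $B$ is $\epsilon^2$ times the number of preimages of a configuration.

We estimate $Q$ by the method of canonical paths [10]. Detach the leftmost oxygen of $\gamma$ and move it left. It alternates between bonds of row 0 and vertical bonds joining row 0 to row $j$ (to row 1 if $j=0$), and finally pivots onto the end of $\gamma'$. Repeat until $\gamma$ is gone.

This path has at most $CKw\xi$ hops and creates no repulsive pair. Its configurations have probability at least $\epsilon^2\pi(\eta)$, and at least $\pi(\eta)$ during the last trip. Before the last trip, a hop identifies both $\gamma'$ and the remainder of $\gamma$, as the first fragments to its left and right. The original length then determines $(\eta,\gamma)$, so at most $w$ paths use that hop. During the last trip, at most $\xi w$ paths use a given hop. The Cauchy–Schwarz inequality, applied along each path and then to (17), gives

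$$Q(f)^2\le\langle R\rangle\,CKw\xi\,(w\xi^2+\xi w)\,\mathcal E(f)\le CKw^2\xi^3\langle R\rangle\,\mathcal E(f).\tag{18}$$

For $m\ge w$, each removal lowers $A_m$ by at least one, because $\gamma'$ keeps its left end and only grows. Hence $Q(A_m)\ge\langle R\rangle$. Apply (17) to $A_m-P_tA_m$ and (18) to $P_tA_m$. By (7), for $t\ge w^2\xi^3$,

$$\frac{cw\epsilon}{K}\le Q(A_m-P_tA_m)+Q(P_tA_m)\le C\sqrt{Kw\epsilon\,D_m(t)} .$$

This proves (6).

The theorem now follows. For $3<s<3+2a$, choose $w=(t/\xi^3)^{1/2}$. Since $\kappa$ is arbitrary, (5) and (6) give

$$D_m(t)=\epsilon\,(t/\xi^3)^{1/2}\,\xi^{o(1)}.$$

By (10), $\operatorname{Var}A_m\le C\xi^{a-1}$. The variance is also at least $D_m(t)$ for every $t$, so it equals $\xi^{a-1+o(1)}$. This proves (3), with the endpoint $s=3+2a$ following by monotonicity.

For (4), take $w=m$ and $f=P_tA_m$, and write

$$\langle A_mf\rangle=\langle(A_m-R)f\rangle+\langle Bf\rangle+Q(f).$$

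Here $\|f\|^2\le Cm\epsilon$ and $\mathcal E(f)\le Cm\epsilon/t$. Since $A_m-R$ is an integer between 0 and $A_m$,

$$\|A_m-R\|^2\le\langle A_m-R\rangle+\langle A_m(A_m-1)\rangle\le\xi^{-\sigma}m\epsilon+C(m\epsilon)^2 .$$

Dividing by $\operatorname{Var}A_m\ge cm\epsilon/K^3$ gives

$$0\le\Phi_m(t)\le CK^3\Big[\xi^{-\sigma/2}+(m\epsilon)^{1/2}+(K\tau_m/t)^{1/2}\Big].$$

For sufficiently small $\kappa$ this tends to zero, which completes the proof.

The same law describes recovery from a finite local disturbance. Start from the distribution proportional to $\pi e^{\theta A_m}$, with fixed $\theta>0$. This gives the fragments of the segment the larger Boltzmann factor of a higher temperature. By reversibility, the mean of $A_m$ has fallen after time $t$ by

$$\frac{\big\langle[e^{\theta A_m(0)}-e^{\theta A_m(t)}]\,[A_m(0)-A_m(t)]\big\rangle}{2\langle e^{\theta A_m}\rangle}.$$

By (11), all exponential moments of $A_m$ are bounded. The expression is therefore at least $c_\theta D_m(t)$. It is at most $\theta KD_m(t)$ plus the contribution from values $e^{\theta A_m}>K$, which is smaller than every power of $\epsilon$. In the range of (3), the recovered amount is thus $\epsilon(t/\xi^3)^{1/2}\xi^{o(1)}$.

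Equations (3) and (4) establish a separation of the kind proposed in Ref. [2]. *For $3+2a<s<5$, fragments of length at most $\xi^a$ have lost all memory of their initial state, while the total fragment number has lost a vanishing fraction of its own.* The two rates belong to one continuous family, whose activation energies are $(\tfrac32+a)|V_2|$ in addition to the bare hopping barrier. With the parameters of Ref. [2], they run from 0.19 eV for short fragments to 0.32 eV for the hole count. The slow scale arises inside a single twin and needs no motion of twin walls. Its onset is not exponential, and (3) has the exponent $1/2$ of the empirical aging law [1].

The result has limits. It determines exponents as $T\to0$ and leaves prefactors open, and we have not shown that RT, where $\xi\approx12$, lies in the asymptotic range. Taken literally there, the ratio $\tau_\infty/\tau_m=(\xi/m)^2$ would match the measured ratios of 4–9 for $m\approx4$–$6$. This is only an indication. The theorem treats a local disturbance of an equilibrated crystal, and it does not cover a deep quench of the whole sample or the hole count beyond $\tau_\infty$. The assignment of particular optical and Raman features to short fragments remains an interpretation.

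In summary, we have derived the relation between fragment length and relaxation time in the two-dimensional ASYNNNI model at low temperature, for all $0<x<1/2$. Confinement of mobile oxygen between long chains gives $\tau_m=m^2\xi^3$ for short fragments and $\tau_\infty=\xi^5$ for the number of fragments that sets the hole count. Both relaxations start as $(t/\tau)^{1/2}$, and all these exponents are fixed by matching upper and lower bounds.

---

[1] B. W. Veal *et al.*, Phys. Rev. B **42**, 4770 and 6305 (1990); J. D. Jorgensen *et al.*, Physica C **167**, 571 (1990).

[2] A. A. Maksimov *et al.*, Phys. Rev. B **54**, R6901 (1996); arXiv:cond-mat/9511071.

[3] D. de Fontaine, L. T. Wille and S. C. Moss, Phys. Rev. B **36**, 5709 (1987).

[4] H. F. Poulsen *et al.*, Phys. Rev. Lett. **66**, 465 (1991); M. Käll *et al.*, Europhys. Lett. **51**, 447 (2000).

[5] C. M. Marques, M. S. Turner and M. E. Cates, J. Chem. Phys. **99**, 7260 (1993); B. O'Shaughnessy and D. Vavylonis, arXiv:cond-mat/0302212.

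[6] R. Cordery, S. Sarker and J. Tobochnik, Phys. Rev. B **24**, 5402 (1981); S. J. Cornell, K. Kaski and R. B. Stinchcombe, Phys. Rev. B **44**, 12263 (1991).

[7] H. Tolentino *et al.*, Physica C **192**, 115 (1992); G. Uimin, Phys. Rev. B **50**, 9531 (1994).

[8] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Chap. 10.

[9] O. J. Heilmann and E. H. Lieb, J. Stat. Phys. **20**, 679 (1979); D. Hadas and R. Peled, arXiv:2206.01276; see also Q. He, arXiv:2511.23437. These works concern the equilibrium order of dimers and hard squares.

[10] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).
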